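\documentclass[12pt,notitlepage]{amsart}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{A Short Proof That Few Rich Lines Are in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Szemer\'edi--Trotter theorem bounds the number of lines containing many points of an $n \times n$ grid. Amirkhanyan, Bush, Croot, and Pryby showed that very few such lines can be in general position: for each $\eps>0$ there is a $\delta>0$ such that, for large $n$, any $n^\eps$ lines with $n^{1-\delta}$ grid points each include two parallel lines or three concurrent ones. We give a short, self-contained proof. It needs no Balog--Szemer\'edi--Gowers theorem, no sumset inequality, and no product theorem for the affine group.
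\end{abstract}

\maketitle

\section{Introduction}

Call a line \emph{$s$-rich} in a set of points if it contains at least $s$ of them. By the Szemer\'edi--Trotter theorem \cite{ST}, an $n \times n$ grid in $\R^2$ has $O(n^{1+3\delta})$ lines that are $n^{1-\delta}$-rich, for small $\delta>0$. In the standard examples these lines fall into large parallel or concurrent families. Solymosi conjectured that few rich lines can be in \emph{general position}, that is, with no two parallel and no three concurrent (see \cite{elekes}). We give a new proof of the following form of this statement.

\begin{theorem}[Amirkhanyan--Bush--Croot--Pryby \cite{ABCP}]
\label{thm:main}
Given $\eps>0$, there is a $\delta \in (0,\eps)$ with the following property. Let $n$ be sufficiently large, let $A \subseteq \R$ have $n$ elements, and let $L$ be a set of at least $n^\eps$ lines, each $n^{1-\delta}$-rich in $A \times A$. Then two lines of $L$ are parallel or three are concurrent.
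\end{theorem}

Murphy \cite{murphy} found a second, quantitative proof. Both proofs iterate until a set of lines stops growing, and then analyze that set using the Balog--Szemer\'edi--Gowers theorem and results of sum-product type. Our argument has no such structural step. It yields the following bound, which is the real case of Murphy's theorem with explicit constants.

\begin{theorem}
\label{thm:quant}
Let $A \subseteq \R$ have $n \geq 1$ elements and let $0<\alpha\leq 1$. Let $L$ be a set of lines, none horizontal or vertical, each $\alpha n$-rich in $A\times A$. Suppose that no $K+1$ lines of $L$ are parallel and no $K+1$ are concurrent, where $K \geq 1$. Then for every integer $k\geq1$,
\[ |L| \leq 2K \max\left\{ (2/\alpha)^{16\cdot 3^k},\ n^{8/k} \right\}. \]
\end{theorem}

The proof views lines as affine maps and uses one operation: from three rich lines $f,f',g$ it forms $gf'f^{-1}g^{-1}$, which is often rich as well. Because few of our lines are concurrent, one use of this operation produces a family of parallel rich lines. Because few are parallel, each further use turns a parallel family into a much larger one. But at most $n^2$ parallel lines can meet the grid.

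Section 2 proves the one incidence bound we need, and Section 3 shows that the operation preserves richness on average. In Section 4 we construct and enlarge parallel families. Theorem \ref{thm:quant} is proved in Section 5 and Theorem \ref{thm:main} in Section 6. Section 7 compares the argument with earlier ones and credits the ideas taken from them.

\section{The Main Tool}

We need the Szemer\'edi--Trotter theorem only for Cartesian products, where it has a well-known short proof (compare Solymosi and Tardos \cite{SoTa}).

\begin{lemma}
\label{lem:grid}
Let $X,Y\subseteq\R$ be finite and nonempty. Consider a list of $m$ lines, none horizontal or vertical, in which no line appears more than $\kappa$ times. For every real $q\geq1$, the number of incidences between the list and $X\times Y$ is at most
\[ 3qm+\frac{\kappa|X|^2|Y|^2}{q^2}. \]
\end{lemma}

\begin{proof}
Cut $X$ into at most $\ceil{q}$ blocks of at most $\ceil{|X|/q}$ consecutive elements. Each element then shares its block with fewer than $|X|/q$ others. Cut $Y$ in the same way, and call a product of two blocks a \emph{cell}.

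Read the points of $X\times Y$ on a given line from left to right. Both coordinates are strictly monotone, so the cell changes at most $2(\ceil{q}-1) \leq 2q$ times. Hence all but at most $2q+1\leq 3q$ of the points have an immediate predecessor in the same cell. There are at most $(|X|^2/q)(|Y|^2/q)$ ordered pairs of points that share a cell and differ in both coordinates, and each such pair lies on at most $\kappa$ lines of the list.
\end{proof}

\section{Preliminary Definitions and Facts}

Through the end of Section 5, let $A,L,\alpha,K$ be as in Theorem \ref{thm:quant}, with $L$ nonempty. Note that $L$ is finite, as each of its lines meets $A \times A$. We identify the line $y=\lambda x+b$, where $\lambda\neq0$, with the map $x\mapsto\lambda x+b$, and write composition as a product. A \emph{parallel family} is a set of such lines with a common slope.

Inverting a line reflects it in $y=x$, which preserves parallelism, concurrency, and richness in $A \times A$. Put
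\[ G=L\cup L^{-1},\qquad \kappa=2K,\qquad \mu=|G|/\kappa,\qquad \sigma=\alpha/2\leq 1/2. \]
Then $G=G^{-1}$, every line of $G$ is $\alpha n$-rich, and at most $\kappa$ lines of $G$ have a given slope or pass through a given point.

We first pass to a subset of $A$ in which every element is used by many lines.

\begin{lemma}
\label{lem:core}
There is a nonempty $B\subseteq A$ such that, for every $x\in B$, at least $\sigma|G|$ lines $g\in G$ satisfy $g(x)\in B$.
\end{lemma}

\begin{proof}
Let $e(B)$ count the pairs $(g,y)\in G\times B$ with $g(y)\in B$. Choose a nonempty $B\subseteq A$ maximizing $\rho=e(B)/|B|$, so that $\rho\geq e(A)/n \geq \alpha|G|$. Fix $x\in B$, and let $d$ be the number of $g\in G$ with $g(x)\in B$. Exactly $d$ of the pairs have $y=x$, and since $G=G^{-1}$, exactly $d$ have $g(y)=x$. Therefore
\[ \rho|B|-2d\leq e(B\setminus\{x\})\leq\rho(|B|-1), \]
and $d\geq\rho/2\geq\sigma|G|$.
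\end{proof}

Fix such a set $B$, and define the \emph{richness} of a line $h$ to be
\[ r(h)=\frac{\#\{x\in B: h(x)\in B\}}{|B|}. \]
By Lemma \ref{lem:core}, the lines of $G$ have average richness at least $\sigma$. We will twice use the fact that, for $\theta>0$ and a random variable $Z\leq1$,
\begin{equation}
\label{eq:popular}
\mathbb{E}Z\geq2\theta \quad\Longrightarrow\quad \mathbb{P}(Z\geq\theta)\geq\theta.
\end{equation}
This holds because $\mathbb{E}Z\leq\theta+\mathbb{P}(Z\geq\theta)$.

\begin{lemma}
\label{lem:CS}
Let $F$ be a finite nonempty set of lines with average richness at least $\beta$. Then the average of $r(gf'f^{-1}g^{-1})$ over $g\in G$ and $f,f'\in F$ is at least $\sigma^2\beta^2$.
\end{lemma}

\begin{proof}
Choose $x\in B$, $g\in G$, and $f,f'\in F$ uniformly and independently. We have $f(x)\in B$ with probability at least $\beta$, so by Lemma \ref{lem:core} we have $gf(x)\in B$ with probability at least $\sigma\beta$. Given $x$ and $g$, the events $gf(x)\in B$ and $gf'(x)\in B$ are independent and equally likely. By Cauchy--Schwarz, both occur with probability at least $\sigma^2\beta^2$.

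When both occur, $gf'f^{-1}g^{-1}$ maps the element $gf(x)$ of $B$ into $B$. Since $gf$ is injective, the probability of this for fixed $g,f,f'$ is at most $r(gf'f^{-1}g^{-1})$.
\end{proof}

\section{Families of Parallel Rich Lines}

\subsection{Finding a First Family}

Conjugating a line keeps its slope and moves its fixed point. This gives us a parallel family to start from.

\begin{lemma}
\label{lem:start}
If $\mu\geq\sigma^{-6}$, then there is a parallel family of at least $\sigma^6\mu$ lines, each of richness at least $\sigma^6$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:CS} with $F=G$, the average of $r(gf'f^{-1}g^{-1})$ over $g,f,f'\in G$ is at least $\sigma^4$. The triples in which $f$ and $f'$ have equal slopes contribute at most $\kappa/|G|\leq\sigma^6$ to this average. So we can fix $f,f'$ with different slopes such that, for $h=f'f^{-1}$, the average of $r(ghg^{-1})$ over $g\in G$ is at least $\sigma^4-\sigma^6\geq2\sigma^6$. By \eqref{eq:popular}, at least $\sigma^6|G|$ choices of $g$ give $r(ghg^{-1})\geq\sigma^6$.

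All the lines $ghg^{-1}$ have the same slope as $h$. This slope is not $1$, so $h$ has a unique fixed point $z$, and the unique fixed point of $ghg^{-1}$ is $g(z)$. Thus $ghg^{-1}$ determines the point $(z,g(z))$ on the line $g$, and so arises from at most $\kappa$ choices of $g$. We obtain at least $\sigma^6|G|/\kappa$ distinct lines.
\end{proof}

\subsection{Enlarging a Family}

Applied to a parallel family, the same operation produces translations, which we count with Lemma \ref{lem:grid}.

\begin{lemma}
\label{lem:grow}
Let $0<\beta\leq\sigma^6$ and $\gamma=\beta^3$. Suppose $F$ is a parallel family of $N\geq\gamma^{-2}$ lines, each of richness at least $\beta$. Then there is a parallel family of at least $\gamma^2\mu^{1/2}N$ lines, each of richness at least $\gamma$.
\end{lemma}

\begin{proof}
Let $T$ be the set of $y$-intercepts of the lines of $F$, so $|T|=N$. Let $S\subseteq B-B$ be the set of $s$ for which the line $y=x+s$ has richness at least $\gamma$. It suffices to show that $|S|\geq\gamma^2\mu^{1/2}N$.

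If $f,f'\in F$ have intercepts $t,t'$ and $g$ has slope $\lambda_g$, then $f'f^{-1}$ is translation by $t'-t$, and $gf'f^{-1}g^{-1}$ is translation by $\lambda_g(t'-t)$. Since $\sigma^2\beta^2\geq2\gamma$, Lemma \ref{lem:CS} and \eqref{eq:popular} give at least $\gamma|G|N^2$ triples $(g,t,t')\in G\times T\times T$ with
\[ \lambda_g(t'-t)\in S. \]
These triples correspond to the incidences between $T\times S$ and the list of $|G|N$ lines
\[ y=\lambda_g(x-t),\qquad (g,t)\in G\times T. \]
Such a line determines $\lambda_g$ and $t$, so it appears at most $\kappa$ times. Note that $\gamma\leq2^{-18}$. Lemma \ref{lem:grid} with $q=\gamma N/6\geq1$ gives
\[ \gamma|G|N^2\leq\frac{\gamma|G|N^2}{2}+\frac{36\kappa|S|^2}{\gamma^2}. \]
Hence $|S|^2\geq\gamma^3\mu N^2/72\geq\gamma^4\mu N^2$.
\end{proof}

\section{Proof of Theorem 2}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Put $\beta_j=\sigma^{2\cdot3^j}$, so that $\beta_1=\sigma^6$, $\beta_{j+1}=\beta_j^3$, and $\beta_k^{-8}=(2/\alpha)^{16\cdot3^k}$. Since $|L|\leq|G|=2K\mu$, we are done if $\mu\leq\beta_k^{-8}$. Otherwise
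\[ 1 \leq \beta_j^{-2}\leq\mu^{1/4}\qquad\text{for } 1\leq j\leq k. \]
We claim that for each such $j$ there is a parallel family $F_j$ of at least $\mu^{j/4}$ lines, each of richness at least $\beta_j$. Lemma \ref{lem:start} provides $F_1$, as $\beta_1\mu\geq\mu^{1/4} \geq 1$. Given $F_j$ with $j<k$, we have $|F_j|\geq\mu^{1/4}\geq\beta_{j+1}^{-2}$, so Lemma \ref{lem:grow} provides $F_{j+1}$ with
\[ |F_{j+1}|\geq\beta_{j+1}^2\,\mu^{1/2}\,|F_j|\geq\mu^{1/4}|F_j|. \]

The lines of $F_k$ are disjoint and each meets $B\times B$. Thus $\mu^{k/4}\leq|F_k|\leq n^2$, and $|L|\leq 2K\mu \leq 2Kn^{8/k}$.
\end{proof}

\section{Theorem 2 Implies Theorem 1}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=\ceil{16/\eps}$ and $\delta=\eps/(32\cdot3^k)$, and suppose that $L$ is in general position. At most one line of $L$ is horizontal and at most one is vertical. Theorem \ref{thm:quant}, applied to the other lines with $K=2$ and $\alpha=n^{-\delta}$, gives
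\[ |L|\leq2+4\cdot2^{16\cdot3^k}n^{\eps/2}. \]
For large $n$ this is less than $n^\eps$, a contradiction.
\end{proof}

\section{Connections to Earlier Proofs}

Elekes \cite{elekes-lin} proved that among $n$ lines that are $cn$-rich in an $n \times n$ grid, a positive proportion are parallel or concurrent. Borenstein and Croot \cite{BC} were the first to treat much smaller sets of lines. The proof of Theorem \ref{thm:main} in \cite{ABCP} builds on their result. It also uses the Pl\"unnecke--Ruzsa inequality, two forms of the Balog--Szemer\'edi--Gowers theorem, and a sum-product theorem of Croot and Hart.

The closest earlier work is that of Murphy. He disproved Solymosi's original conjecture, which asked for a constant bound on the number of $cn$-rich lines in general position, and proved the following.

\begin{theorem}[Murphy \cite{murphy}]
\label{thm:murphy}
There is an absolute constant $C$ with the following property. Let $A\subseteq\mathbb{C}$ have $n$ elements, let $L$ be a set of lines that are $\alpha n$-rich in $A \times A$, and let $J \geq 1$ be an integer with $(\alpha/2)^{2^J}\geq1/n$. Then $L$ has a parallel or concurrent subset of size $\gg(\alpha/2)^{C2^J}n^{-C/J}|L|$.
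\end{theorem}

Theorem \ref{thm:quant} with $k=\ceil{J/2}$ gives this bound over $\R$, so what is new here is the proof rather than the estimate. Murphy's proof combines an asymmetric Balog--Szemer\'edi--Gowers theorem for group actions \cite{murphy-act} with a product theorem for the affine group. Petridis, Roche-Newton, Rudnev, and Warren \cite{PRRW} later proved Elekes' theorem without the Balog--Szemer\'edi--Gowers theorem, using point-plane incidences, but their bound is nontrivial only when $|L|$ is at least of order $n^{2/3}$.

Several of our ingredients come from this literature.
\begin{itemize}
\item Lemma \ref{lem:core} is the usual passage to a subgraph of large minimum degree.
\item Without the conjugation by $g$, Lemma \ref{lem:CS} is the standard approximate closure of sets of rich maps; see \cite[Lemma 2.33]{TV}, \cite[Section 3]{ABCP}, and \cite{murphy-act}.
\item Producing parallel lines by conjugation, as in Lemma \ref{lem:start}, is the idea behind Elekes' commutator graph \cite{elekes}. It also appears in Helfgott's treatment of the affine group \cite{helfgott}.
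\item The lines $y=\lambda(x-t)$ in Lemma \ref{lem:grow} are those of Elekes' sum-product argument \cite{elekes-sp}. Repeating an incidence bound, with a fixed gain at each step, is also how Shkredov \cite{shkredov} treats the asymmetric sum-product problem.
\end{itemize}

The simplification lies in what is iterated. The earlier proofs compose the whole set of lines with itself, and must then understand a set that fails to grow. We keep only a parallel family and conjugate it by the original lines, which Lemma \ref{lem:core} makes available at every step. Such a family grows at each of the $k-1$ steps, so no inverse theorem is needed.

\end{document}
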